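\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\fR}{\mathfrak R}
\newcommand{\um}{{\underline m}}
\newcommand{\uz}{\underline z}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\TCH}{TCH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[The Witt-complex of additive higher Chow groups]{A short proof that additive higher Chow groups form a Witt-complex}
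\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krishna and Park that the additive higher Chow groups of a smooth affine or projective scheme form a restricted Witt-complex. No moving lemma is quoted: one deformation of the equations of the diagonal treats the affine and the projective case together. In several variables, we show that their Pontryagin product is not well defined, and we prove a corrected module theorem, which still gives \'etale descent.
\end{abstract}

\maketitle

\section{Introduction}

Bloch and Esnault \cite{BE} introduced additive higher Chow groups in order to describe the $K$-theory of infinitesimal thickenings by cycles. R\"ulling \cite{R} showed that the groups of $0$-cycles over a field form the big de Rham-Witt complex of \cite{HM}. For a scheme $X$, any such comparison begins with a Witt-complex structure on the groups $\TCH^q(X,n;m)$. Krishna and Park constructed one for smooth projective schemes in \cite{KP2} and for smooth affine schemes in \cite{KP3}. The purpose of this paper is to give a short proof of their theorem.

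\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $\neq 2$. Let $X$ be smooth over $k$, and either projective, or affine and essentially of finite type.
\begin{enumerate}
\item The groups $\{\TCH^q(X,n;m)\}_{q,n,m}$ form a restricted Witt-complex over $k$, functorially in $X$.
\item For $X=\Spec(R)$, they form a restricted Witt-complex over $R$.
\item For $X=\Spec(R)$, there is a morphism of restricted Witt-complexes $\tau^R_{n,m}\colon\W_m\Omega^{n-1}_R\to\TCH^n(R,n;m)$, natural in $R$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{KP3}, with the same operations. There $k$ is perfect; imperfect fields are treated in \cite{KP4} by a limit argument from that case. The proof in \cite{KP3} rests on the affine moving lemma of Kai \cite{Kai} and the projective one of \cite{KP1}. Each of these is proved first for $\A^d$ or $\mathbb P^d$, by a group action over a transcendental extension and a spreading argument, and then in general by linear projection. The proof also needs a normalization theorem, obtained by compactifying the graph of multiplication, and it takes most of the Witt-complex relations from the cycle computations of \cite{KP2}.

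We use none of these results. Our proof has three ingredients.

First, the modulus condition is the inequality $|t|^m\prod_i\max(1,|y_i|)\ge1$ on points with values in valued fields (Lemma \ref{lem:val}). After this lemma, no cycle has to be compactified, and each modulus check takes a few lines.

Second, we move the diagonal. Let $d=\dim X$, let $f$ be a system of $d$ general equations vanishing on the diagonal of $X\times X$, and deform it with a parameter $u$ to
\begin{equation}\label{eq:intro}
f(x,x')+u\,t^m g(x,x')=0 .
\end{equation}
This one correspondence proves the moving lemma for affine and projective $X$ alike (\S\ref{sec:moving}). It preserves the modulus because either $|ut^m|\le1$, and then $x'$ is bounded when $x$ is, or $|ut^m|>1$, and then the required inequality holds trivially.

Third, the differential is intersection with the divisor of a polynomial $P(y)$ with $P(0)=1$ and $P(1)=1/t$, and any such polynomial gives the same operator (\S\ref{sec:diff}). The Leibniz rule then follows by multiplying two polynomials, and the relation $F_s\delta V_s=\delta$ by taking a norm.

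Several ideas are borrowed. Residual cycles and induction on the excess are due to Chow \cite{Ch}; see \cite{Le} and \cite{FL} for later forms. Pull-backs on projective schemes were obtained from the action of ordinary cycles in \cite{KL}. The factor $t^m$ in \eqref{eq:intro} is Kai's translation with modulus. In \cite[\S4.1]{KP3} it is raised to a power depending on the cycle, which turns out to be unnecessary. Modulus conditions are tested on valuation rings in \cite[\S5]{KeM}. R\"ulling derived the Witt-complex relations over a field from relations between symbols, and a related construction by correspondences is in \cite{KoM}. Linear interpolation between polynomials is familiar from the computation of $\mathbb Z(1)$ in \cite[Lecture 4]{MVW}.

Krishna and Park also state, in \cite[Theorem 1.3]{KP3}, that their product makes the groups $\CH^q(X[r]|D_\um,n)$ in $r$ variables a differential graded module over $\TCH(X;|\um|-1)$. We prove this for $r=1$. \emph{In several variables we do not prove it as stated, because it is false for that product}: Example \ref{exm:counter} shows that the product is not well defined for $r=2$ and $X=\Spec(k)$. We do not know whether some other module structure over that algebra exists. The statement becomes true in the limit over the modulus. Put $\widehat{\TCH}(X)=\bigoplus_{q,n}\varprojlim_M\TCH^q(X,n;M)$.

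\begin{thm}\label{thm:multi}
Let $k$ and $X$ be as in Theorem \ref{thm:main}, and let $\um=(m_1,\dots,m_r)$ with all $m_i\ge1$. The Pontryagin product makes $\bigoplus_{q,n}\CH^q(X[r]|D_\um,n)$ a differential graded module over $\widehat{\TCH}(X)$. The action on any given element factors through $\TCH(X;M)$ for some $M$, and for $r=1$ one may take $M=m_1-1$. In particular, for $X=\Spec(R)$ each of these groups is a $\W(R)$-module.
\end{thm}

This resembles Miyazaki's continuous Witt vector action on nilpotent higher Chow groups \cite{Mi}. It suffices for the descent theorem \cite[Theorem 1.4]{KP3}.

\begin{cor}\label{cor:descent}
In the situation of Theorem \ref{thm:multi}, let a finite group $G$ of order invertible in $k$ act freely on $X$. Then pull-back is an isomorphism
\[
\CH^q((X/G)[r]|D_\um,n)\xrightarrow{\ \simeq\ }\CH^q(X[r]|D_\um,n)^G .
\]
\end{cor}

\bigskip

\textbf{Conventions.} Schemes are separated and equidimensional; a smooth scheme is treated one component at a time. They are of finite type over $k$, except that localizations are allowed in \S\ref{sec:def} and where we say so. We write $\sS$ for the category of smooth affine and smooth projective schemes of finite type. The support of a cycle $\alpha$ is $|\alpha|$, and $\dim\emptyset=-\infty$.

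We use the refined Gysin maps of a morphism of smooth schemes and of a section of a vector bundle. They are functorial, and they commute with proper push-forward, flat pull-back, exterior products and one another \cite[Chapter 6 and \S8.1]{Fu}. When the supports have the expected dimension, these are identities between cycles. Push-forward requires properness only on the support.

\section{Basic definitions}\label{sec:def}

\subsection{Cycles with modulus}
Let $\square=\A^1$. A face of $\square^n$ is obtained by setting some, possibly none, of the coordinates $y_i$ equal to $0$ or $1$. The map $y\mapsto1/(1-y)$ carries the cube $(\mathbb P^1\setminus\{1\};\infty,0)$ of \cite{KP3} to this one. Let $X[r]=X\times\A^r$, with coordinates $t=(t_1,\dots,t_r)$. For $\um=(m_1,\dots,m_r)$ with all $m_i\ge1$, put $|\um|=\sum m_i$, $t^\um=\prod t_i^{m_i}$ and $D_\um=\dv(t^\um)$.

\begin{defn}[\cite{BS}]
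An integral closed subscheme $Z\subset X[r]\times\square^n$ has \emph{modulus} $\um$ if $t^\um$ is not identically zero on $Z$, and $D_\um\le\sum_i\{y_i=\infty\}$ on the normalization of the closure of $Z$ in $X[r]\times(\mathbb P^1)^n$. A closed subset has modulus $\um$ if its components do. A cycle is \emph{admissible} if its support has modulus $\um$ and meets all faces properly.
\end{defn}

Below, a \emph{point} has values in a field $K$ with a valuation ring $\sO_K\supset k$ of any rank. The valuation $|\cdot|$ is written multiplicatively. A point is \emph{bounded} if it extends to $\Spec(\sO_K)$. Put $\|y\|=\prod_i\max(1,|y_i|)$.

\begin{lem}\label{lem:val}
A closed subset $Z\subset X[r]\times\square^n$ has modulus $\um$ if and only if
\begin{equation}\label{eq:val}
|t^\um|\cdot\|y\|\ge1
\end{equation}
at every point $(x,t,y)$ of $Z$ with $x$ and $t$ bounded.
\end{lem}

\begin{proof}
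We may take $Z$ integral and $X=\Spec(R)$. Either condition implies $t^\um\ne0$ in $k(Z)$; for the second, use the trivial valuation. For each $I\subset\{1,\dots,n\}$ such that $y_I=\prod_{i\in I}y_i$ is nonzero in $k(Z)$, let $B_I\subset k(Z)$ be generated over $R$ by $t_1,\dots,t_r$, the $y_i^{-1}$ with $i\in I$, and the $y_j$ with $j\notin I$. The schemes $\Spec(B_I)$ cover the closure of $Z$. So the modulus condition says that
\begin{equation}\label{eq:int}
\xi_I=(t^\um y_I)^{-1}\ \text{ is integral over $B_I$ for every such $I$.}
\end{equation}

Suppose \eqref{eq:val} holds. For a valuation ring of $k(Z)$ containing $B_I$ we have $\|y\|=|y_I|$, so this ring contains $\xi_I$. This gives \eqref{eq:int}.

Suppose \eqref{eq:int} holds. The case $I=\emptyset$ shows that $t^\um$ is a unit on $Z$. Given a point with $x$ and $t$ bounded, let $I=\{i:|y_i|>1\}$. The point is a homomorphism $\sO(Z)[y_I^{-1}]\to K$ that sends $B_I$ into $\sO_K$. It therefore sends $\xi_I$ into $\sO_K$, which is \eqref{eq:val}.
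\end{proof}

Thus a set $Z$ with modulus $\um$ lies in $X\times\G_m^r\times\square^n$. Its closed subsets, its inverse image under any $Y\to X$, and $\square\times Z$ all have modulus $\um$. The modulus of the image of a closed set may be tested on points of that set, since valuations extend to finite field extensions. For $r=1$, \eqref{eq:val} holds for unbounded $t$ as well.

The admissible cycles of codimension $q$ form a cubical group $\uz^q(X[r]|D_\um,\bullet)$, with boundary $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^1)$. Its quotient by the degenerate cycles has homology $\CH^q(X[r]|D_\um,n)$. As for any cubical group, this quotient is naturally isomorphic to the direct summand $\bigcap_i\ker\partial_i^0$ \cite[Lemma 1.2]{KL}. We write
\[
A_\um(X)=\bigoplus_{q,n}\CH^q(X[r]|D_\um,n),
\]
graded by $n$. By definition, $\TCH^q(X,n+1;m)=\CH^q(X[1]|D_{m+1},n)$. The sum of these groups is $\TCH(X;m)=A_{m+1}(X)$.

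\subsection{Witt-complexes}\label{sec:witt}
The additive group of the big Witt ring $\W_m(R)$ consists of the polynomials $P\in1+tR[t]$ modulo $t^{m+1}$, under multiplication. One has $[a]=1-at$, $[a]\cdot P=P(at)$ and $V_sP=P(t^s)$, while $F_sP$ is the norm of $P$ along $t\mapsto t^s$. The elements $V_s[a]$ generate the additive group, and $x\cdot V_sy=V_s(F_sx\cdot y)$. An integer invertible in $R$ is invertible in $\W(R)=\varprojlim\W_m(R)$. See \cite[I.1]{Bl} and \cite[Appendix A]{R}.

A \emph{restricted Witt-complex over $R$} is a sequence of commutative differential graded rings $(E_m,d)_{m\ge1}$ with the following maps: morphisms $\fR\colon E_{m+1}\to E_m$, graded ring maps $F_s\colon E_{sm+s-1}\to E_m$, graded additive maps $V_s\colon E_m\to E_{sm+s-1}$, and ring maps $\lambda\colon\W_m(R)\to E_m^0$ commuting with $\fR$, $F_s$, $V_s$. The axioms are:
\begin{enumerate}
\item[(i)] $\fR F_s=F_s\fR^s$, $\fR^sV_s=V_s\fR$, $F_1=V_1=1$, $F_sF_{s'}=F_{ss'}$, $V_sV_{s'}=V_{ss'}$;
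\item[(ii)] $F_sV_s=s$, and $F_sV_{s'}=V_{s'}F_s$ for coprime $s,s'$;
\item[(iii)] $V_s(F_s(x)y)=xV_s(y)$;
\item[(iv)] $F_sdV_s=d$;
\item[(v)] $F_sd\lambda[a]=\lambda[a^{s-1}]\,d\lambda[a]$ for $a\in R$.
\end{enumerate}
If $R$ contains a field of characteristic $\ne2$, the initial such object is $\{\W_m\Omega_R^\bullet\}_m$ \cite[Proposition 1.15]{R}.

\section{Normalization}\label{sec:norm}

The field $k$ is arbitrary until \S\ref{sec:final}. Call a cycle \emph{normalized} if all its faces $\partial_i^\epsilon$ vanish. We deduce what we need about such cycles from the normalization theorem for simplicial groups. The homotopy in (2) is that of \cite[Lemma 5.3]{KP3}, in our coordinates.

\begin{prop}\label{prop:norm}
$(1)$ Every class in $\CH^q(X[r]|D_\um,n)$ has a normalized representative.

$(2)$ If $\alpha$ is admissible and normalized, and $\sigma$ permutes the coordinates of $\square^n$, then $\sigma\alpha$ and $\sgn(\sigma)\alpha$ have the same class.
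\end{prop}

\begin{proof}
A map $\square^{n+1}\to\square^n$ that multiplies two coordinates restricts on each face to a flat map onto a face, and it does not increase $\|y\|$. So pull-back along it preserves admissibility.

(1) Let $N_n=\bigcap_i\ker\partial_i^0$ in degree $n$. Since $(\A^1,\cdot,1)$ is a monoid, the faces $\partial_i^1$ and the pull-backs along $(y_i,y_{i+1})\mapsto y_iy_{i+1}$ make $(N_{j+1})_{j\ge0}$ a simplicial abelian group, with boundary $\partial$. In such a group, each homology class of positive degree has a representative whose faces all vanish \cite[Theorem 8.3.8]{W}. This settles $n\ge2$. For $n\le1$, an element of $N_n$ with zero boundary is already normalized.

(2) It is enough to treat $\sigma=(i,i+1)$. Let $\gamma$ be the pull-back of $\alpha$ along $(y_i,y_{i+1},y_{i+2})\mapsto(y_iy_{i+2},y_{i+1})$. Then $\partial_i^1\gamma=\sigma\alpha$ and $\partial_{i+2}^1\gamma=\alpha$. The other faces of $\gamma$ are pull-backs of faces of $\alpha$. Hence $\partial\gamma=\pm(\alpha+\sigma\alpha)$.
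\end{proof}

\section{The moving lemma}\label{sec:moving}

Fix $X\in\sS$ of dimension $d$, a modulus $\um$ and a codimension $q$. In this section we prove the moving lemma for $X$ and construct pull-backs.

Let $w\colon W\to X$ be a morphism and $F\subset\square^n$ a face. For $Z\subset X[r]\times\square^n$, let $Z_{w,F}$ be its inverse image in $W[r]\times F$. Its expected dimension is $\nu(w,F)=\dim(W[r]\times F)-q$. Given a finite set $\sW$ of such morphisms, let $C_e\subset\uz^q(X[r]|D_\um,\bullet)$ consist of the cycles $\alpha$ with
\[
\dim|\alpha|_{w,F}\le\nu(w,F)+e\qquad\text{for all $w\in\sW$ and all $F$.}
\]
These are cubical subgroups, and $C_q$ is the whole complex. The cycles of $C_0$ are said to be in \emph{good position} for $\sW$.

\begin{thm}\label{thm:moving}
The inclusion $C_0\subset\uz^q(X[r]|D_\um,\bullet)$ is a quasi-isomorphism. The same holds modulo degenerate cycles.
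\end{thm}

\subsection{Deforming the diagonal}
Let $\sI$ be the ideal of the diagonal in $X\times X$. Choose a line bundle $L$ on $X\times X$ and finite-dimensional spaces of sections $\Lambda$ and $\Lambda'$ that generate $\sI\otimes L$ and $L$, as follows.
\begin{itemize}
\item If $X$ is projective, take $L$ sufficiently ample and use all global sections.
\item If $X$ is closed in $\A^N$, take $L=\sO$, let $\Lambda$ be spanned by the differences $x_i-x_i'$ of coordinates, and let $\Lambda'=k$.
\end{itemize}
Let $(f,g)\in\Lambda^d\times(\Lambda')^d$. The word \emph{general} refers to a dense open subset of this affine space. For $Z$ the support of an admissible cycle, put
\[
\widetilde Z=\{(x,x',t,u,y):\ (x',t,y)\in Z,\ \ f(x,x')+u\,t^\um g(x,x')=0\}
\]
in $X\times X[r]\times\square\times\square^n$. Let $p$ be the projection that forgets $x'$.

\begin{lem}\label{lem:proper}
For general $(f,g)$, the map $p$ is proper on $\widetilde Z$, and $p(\widetilde Z)$ has modulus $\um$.
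\end{lem}

\begin{proof}
Take a point of $\widetilde Z$ with $x$ and $t$ bounded. We claim that $x'$ is bounded if $|ut^\um|\le1$. This is clear for projective $X$. For affine $X$, the equations read $\pi(x')=\pi(x)+ut^\um g$ with $\pi\colon\A^N\to\A^d$ a general linear map. By Noether normalization $\pi$ is finite on $X$, and the claim follows.

The claim applies when $u$ is bounded, so $p$ is proper on $\widetilde Z$ by the valuative criterion. If $|ut^\um|\le1$, the claim and \eqref{eq:val} give $|t^\um|\|y\|\ge1$. Hence $|t^\um|\cdot\|(u,y)\|\ge1$. If $|ut^\um|>1$, this last inequality is obvious.
\end{proof}

Let $\Sigma\subset X\times X$ be the closed set where $f$ fails to generate $\sI\otimes L$.

\begin{lem}\label{lem:dim}
Fix $w\colon W\to X$ and $F$, and put $\nu=\nu(w,F)$. Let $T$ be the inverse image of $\widetilde Z$ in $W\times X[r]\times\square\times F$. For general $(f,g)$:
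\begin{enumerate}
\item $\dim(T\cap\{u\ne0\})\le\nu+1$ and $\dim(T\cap\{u=1\})\le\nu$;
\item $\dim(T\cap\{u=0,\ x\ne x'\})\le\nu$;
\item $T\cap\{u=0,\ x=x'\}\simeq Z_{w,F}$, and its part over $\Sigma$ has dimension at most $\dim Z_{w,F}-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that each geometric point of a scheme $S$ imposes on $(f,g)$ a condition of codimension at least $c$, the incidence set being closed. Computing the dimension of this set shows that, for general $(f,g)$, the condition holds on a subset of $S$ of dimension at most $\dim S-c$.

Since $Z$ meets $F$ properly, $\dim(W\times Z_{\mathrm{id},F})\le\nu+d$. Where $u\ne0$ we have $ut^\um\ne0$, so the equations impose $d$ independent linear conditions on $g$. Where $u=0$ and $x\ne x'$, they impose $d$ independent linear conditions on $f$. This proves (1) and (2). Where $u=0$ and $x=x'$, the equations hold identically. There the fibre of $\sI\otimes L$ has dimension $d$, as $X$ is smooth, and it is spanned by $\Lambda$. So lying over $\Sigma$ is a condition of positive codimension on $f$. This proves (3).
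\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moving}]
The second assertion follows from the first by passing to a natural direct summand. For the first, we show that $C_e/C_{e-1}$ is acyclic for $e\ge1$. Let $\alpha\in C_e$ with $\partial\alpha\in C_{e-1}$.

Suppose there is a $k$-rational $(f,g)$ for which both lemmas hold, for $Z=|\alpha|$ and $Z=|\partial\alpha|$, all $w\in\sW\cup\{\mathrm{id}\}$ and all $F$. Put
\[
H\alpha=p_*\bigl(\{f+ut^\um g=0\}\cdot(X\times\square\times\alpha)\bigr),
\]
and define $H\partial\alpha$ likewise. By the lemmas with $w=\mathrm{id}$, these are admissible cycles. As the equations do not involve $y$,
\[
\partial H\alpha+H\partial\alpha=\partial_1^1H\alpha-\partial_1^0H\alpha .
\]
Lemma \ref{lem:dim} gives $H\alpha\in C_e$, $H\partial\alpha\in C_{e-1}$ and $\partial_1^1H\alpha\in C_0$. Next,
\[
\partial_1^0H\alpha=p_*\bigl(\{f=0\}\cdot(X\times\alpha)\bigr).
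\]
Outside $\Sigma$, the scheme $\{f=0\}$ is the diagonal. So $\{f=0\}\cdot(X\times\alpha)$ is the diagonal copy of $\alpha$ plus a cycle lying over $\Sigma$. By Lemma \ref{lem:dim}(2) and (3), $\partial_1^0H\alpha-\alpha\in C_{e-1}$. Therefore $\alpha\equiv-\partial H\alpha$ modulo $C_{e-1}$.

A suitable $(f,g)$ exists if $k$ is infinite. If $k$ is finite, one exists over every finite extension of sufficiently large degree. Extension of scalars and push-forward preserve the filtration, and their composite is multiplication by the degree. So the class of $\alpha$ is killed by two coprime integers.
\end{proof}

\subsection{Pull-back}

\begin{cor}\label{cor:pull}
The groups $A_\um(X)$ are contravariant in $X\in\sS$. For $h\colon Y\to X$, the map $h^*$ is the Gysin pull-back on cycles in good position for $h$.
\end{cor}

\begin{proof}
The Gysin pull-back of such a cycle is admissible by Lemma \ref{lem:val}, and it commutes with faces and degeneracies. So Theorem \ref{thm:moving} with $\sW=\{h\}$ defines $h^*$. If $\alpha$ is in good position for $\{h,hh'\}$, then $h^*\alpha$ is in good position for $h'$, and $h'^*h^*\alpha=(hh')^*\alpha$.
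\end{proof}

\section{The Pontryagin product}\label{sec:prod}

In this section $r=1$, and we construct the ring structure on $A_m(X)$. Let
\[
\mu\bigl((x,t,y),(x',t',y')\bigr)=(x,x',tt',y,y').
\]

\begin{lem}\label{lem:mu}
If $Z\subset X[1]\times\square^n$ and $Z'\subset X'[1]\times\square^{n'}$ have modulus $m$, then $\mu$ is finite on $Z\times Z'$, and the image has modulus $m$.
\end{lem}

\begin{proof}
At a point with $x,x'$ bounded, we have $|t|^m\|y\|\ge1$ and $|t'|^m\|y'\|\ge1$. If $y$, $y'$ and $tt'$ are also bounded, this forces $|t|=|t'|=1$. So the affine map $\mu$ is proper on $Z\times Z'$, hence finite. The product of the two inequalities is \eqref{eq:val} for the image.
\end{proof}

For admissible $\alpha$ and $\beta$, the cycle $\alpha\times_\mu\beta=\mu_*(\alpha\times\beta)$ is therefore admissible. This operation commutes with faces and degeneracies, so it gives an associative pairing $A_m(X)\otimes A_m(X')\to A_m(X\times X')$. If $\alpha$ and $\beta$ are in good position for $h$ and $h'$, then $\alpha\times_\mu\beta$ is in good position for $h\times h'$, and
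\begin{equation}\label{eq:nat}
(h\times h')^*(\alpha\times_\mu\beta)=h^*\alpha\times_\mu h'^*\beta .
\end{equation}
For $X\in\sS$ we have $X\times X\in\sS$. Put $\alpha\wedge\beta=\Delta^*(\alpha\times_\mu\beta)$, where $\Delta$ is the diagonal.

\begin{prop}\label{prop:ring}
For $X\in\sS$, $(A_m(X),\wedge)$ is a graded-commutative ring, functorial in $X$, whose unit is $\{t=1\}$.
\end{prop}

\begin{proof}
Functoriality follows from \eqref{eq:nat}. So does associativity, as both triple products are the pull-back of $\alpha\times_\mu\beta\times_\mu\gamma$ to the small diagonal. We have $\{t=1\}\times_\mu\beta=X\times\beta$, which restricts to $\beta$ on the diagonal. Finally, take $\alpha,\beta$ normalized of degrees $n,n'$. Then $\alpha\times_\mu\beta$ and $\beta\times_\mu\alpha$ differ by the exchange of the two factors $X$, which fixes $\Delta$, and by a permutation of sign $(-1)^{nn'}$. Apply Proposition \ref{prop:norm}(2).
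\end{proof}

\section{The differential}\label{sec:diff}

We first let units act on cycles, and then define the differential as the action of $1/t$.

\subsection{Multiplication by a unit}
Let $U$ be a scheme, and let $P\in\sO(U)[y]$ satisfy $P(0)=1$ and $P(1)\in\sO(U)^\times$. The divisor of $P$ in $U\times\square$ contains no fibre over $U$, and it misses $y=0$ and $y=1$. So if a cycle $\alpha$ on $U\times\square^n$ meets the faces properly, then so does
\[
\langle P\rangle\alpha=\dv(P)\cdot(\square\times\alpha),
\]
where the new coordinate $y$ comes first. We have
\[
\partial_1^\epsilon\langle P\rangle=0,\qquad
\partial_{i+1}^\epsilon\langle P\rangle=\langle P\rangle\partial_i^\epsilon,\qquad
\langle PQ\rangle=\langle P\rangle+\langle Q\rangle .
\]

\begin{lem}\label{lem:symbol}
If $\alpha$ is normalized and $P(1)=Q(1)$, then $\langle Q\rangle\alpha-\langle P\rangle\alpha=\partial\gamma$ for a cycle $\gamma$ that meets the faces properly and is supported in $\square^2\times|\alpha|$.
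\end{lem}

\begin{proof}
Apply the construction over $U\times\square$, with coordinate $z$ on $\square$, to $\square\times\alpha$ and the polynomial $P+z(Q-P)$. The resulting cycle $\gamma$ restricts to $\langle P\rangle\alpha$ at $z=0$ and to $\langle Q\rangle\alpha$ at $z=1$. Its other faces vanish.
\end{proof}

For a unit $a$, put $\{a\}=\langle1+(a-1)y\rangle$. For normalized $\alpha$ we obtain
\begin{equation}\label{eq:add}
\{ab\}\alpha-\{a\}\alpha-\{b\}\alpha=\partial\gamma,\qquad|\gamma|\subset\square^2\times|\alpha| .
\end{equation}
If $U=X\times\G_m^r$ and $\alpha$ is admissible, all these cycles are admissible by Lemma \ref{lem:val}. So $\{a\}$ is an operator on $A_\um(X)$ that raises $q$ and $n$ by one. It equals $\langle P\rangle$ whenever $P(1)=a$, and $\{ab\}=\{a\}+\{b\}$.

\subsection{The Leibniz rule}
Put $\delta=\{1/t_1\}$. The zero of $1+(a-1)y$ corresponds to the point $a$ of $\mathbb P^1\setminus\{1\}$. So for $r=1$ this is the differential of \cite{KP3}.

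\begin{prop}\label{prop:leib}
On $\sS$, the operator $\delta$ commutes with pull-backs, and $2\delta^2=0$. For $r=1$ and $\alpha$ of degree $n$,
\[
\delta(\alpha\wedge\beta)=\delta\alpha\wedge\beta+(-1)^n\alpha\wedge\delta\beta .
\]
\end{prop}

\begin{proof}
The projection $|\delta\alpha|\to|\alpha|$ has finite fibres, and $|\delta\alpha|$ misses $y_1=0,1$. So $\delta$ preserves good position, and it commutes with pull-backs because Gysin maps commute. Now take $\alpha,\beta$ normalized. The cycle $\delta^2\alpha$ is symmetric in its first two coordinates, so $2\delta^2=0$ by Proposition \ref{prop:norm}(2).

By the projection formula, $\delta(\alpha\times_\mu\beta)=\mu_*\{1/(tt')\}(\alpha\times\beta)$. Apply \eqref{eq:add} to $\alpha\times\beta$ with $a=1/t$ and $b=1/t'$. The cycle $\mu_*\gamma$ is admissible by Lemma \ref{lem:mu}. Hence $\delta(\alpha\times_\mu\beta)$ is homologous to
\[
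\mu_*\{1/t\}(\alpha\times\beta)+\mu_*\{1/t'\}(\alpha\times\beta)
=\delta\alpha\times_\mu\beta+\sigma(\alpha\times_\mu\delta\beta),
\]
where $\sigma$ permutes $n+1$ coordinates cyclically. Use Proposition \ref{prop:norm}(2) and apply $\Delta^*$.
\end{proof}

\section{The Witt-complex structure}\label{sec:final}

From now on, $\operatorname{char}(k)\ne2$. In this section $r=1$, and we complete the proof of Theorem \ref{thm:main}. Let $X\in\sS$ and $R=\Gamma(X,\sO_X)$.

\subsection{Frobenius and Verschiebung}
Let $\phi_s$ be the finite flat map $t\mapsto t^s$. By Lemma \ref{lem:val} we have maps
\[
F_s=\phi_{s*}\colon A_{sm}(X)\to A_m(X),\qquad V_s=\phi_s^*\colon A_m(X)\to A_{sm}(X).
\]
The inclusion of cycles gives a ring map $\fR\colon A_{m+1}(X)\to A_m(X)$ commuting with $\delta$. All three operations preserve good position and commute with pull-backs.

\begin{lem}\label{lem:FV}
The map $F_s$ is a ring homomorphism, and \textup{(i)}, \textup{(ii)}, \textup{(iii)} hold.
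\end{lem}

\begin{proof}
With $\times_\mu$ in place of $\wedge$, these are identities of cycles. Since $\phi_s\mu=\mu(\phi_s\times\phi_s)$ and $\phi_s(1)=1$, the map $F_s$ is a ring homomorphism. Axiom (i) is clear, and $F_sV_s=\deg\phi_s=s$. The rest is base change in two Cartesian squares. For coprime $s,s'$, the base change of $\phi_s\colon\G_m\to\G_m$ along $\phi_{s'}$ is $\phi_s$, which gives (ii). The base change of $\phi_s$ along $\mu(\phi_s\times1)\colon\G_m^2\to\G_m$ is $1\times\phi_s$, the other projection being $\mu$. So $\phi_s^*\mu_*(\phi_s\times1)_*=\mu_*(1\times\phi_s)^*$, which is (iii).
\end{proof}

\subsection{Witt vectors}
For $P\in1+tR[t]$, put $\lambda(P)=\dv(P)\subset X[1]$. This divisor misses $t=0$ and is flat over $X$. So it is admissible and in good position for every $h$, and $h^*\lambda(P)=\lambda(h^*P)$.

\begin{prop}\label{prop:lambda}
For $m\ge0$, this defines a ring homomorphism $\lambda\colon\W_m(R)\to A_{m+1}(X)$ that commutes with $\fR$, $F_s$ and $V_s$.
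\end{prop}

\begin{proof}
Let $P\equiv Q$ modulo $t^{m+1}$. The divisor of $P+y(Q-P)$ has faces $\lambda(P)$ and $\lambda(Q)$. At a point of it with $x$ bounded and $|t|<1$, we have $1=|P|=|y||Q-P|\le|y||t|^{m+1}$. So it has modulus $m+1$, and $\lambda$ is well defined. It is additive, and it commutes with $\fR$ and $V_s$. It commutes with $F_s$ because the push-forward of the divisor of a function is the divisor of its norm \cite[Proposition 1.4]{Fu}.

The map $\mu$ sends $\dv(1-at)\times\dv(P)$ isomorphically onto the divisor of $P(x',a(x)t)$. Restricting to the diagonal gives $\lambda[a]\wedge\lambda P=\lambda([a]\cdot P)$. Using (iii) in $A_{s(m+1)}(X)$, we find
\[
\lambda(P\cdot V_s[a])=V_s\lambda(F_sP\cdot[a])=V_s(F_s\lambda P\wedge\lambda[a])=\lambda P\wedge\lambda V_s[a].
\]
Restrict this to $A_{m+1}(X)$. The $V_s[a]$ generate $\W_m(R)$ additively, and $\lambda[1]=1$, so $\lambda$ is a ring homomorphism.
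\end{proof}

\subsection{Localizations}
Let $X=\Spec(S^{-1}R_0)$, where $\Spec(R_0)\in\sS$, and put $X_b=\Spec(R_0[1/b])$ for $b\in S$. Every smooth affine scheme essentially of finite type has this form.

\begin{lem}\label{lem:limit}
For every $r$ and $\um$, we have $A_\um(X)=\varinjlim_bA_\um(X_b)$.
\end{lem}

\begin{proof}
We prove this for the cycle complexes. A closed subset of $\Spec(R_0[t,y])$ that is empty over $X$ is empty over some $X_b$. This gives injectivity. For surjectivity, take the closure of an admissible cycle over $X$. By the same remark, its improper intersections with faces disappear over some $X_b$. The modulus condition \eqref{eq:int} consists of finitely many equations of integral dependence, so it too holds over some $X_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $X\in\sS$ and $R=\Gamma(X,\sO_X)$, and put $E_m=A_{m+1}(X)$. By Proposition \ref{prop:lambda}, $2$ is invertible in $E_m$. Hence $\delta^2=0$, and $E_m$ is a commutative differential graded ring by Propositions \ref{prop:ring} and \ref{prop:leib}. Also $\{-1\}=0$, because $2\{-1\}=\{1\}=0$. Only (iv) and (v) remain.

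For (iv), let $P=1+(1/t-1)y$, and let $\Nm P$ be its norm along $\phi_s$. Then $(\Nm P)(0)=1$ and $(\Nm P)(1)=(-1)^{s-1}/t$. The norm formula for divisors gives
\[
F_s\delta V_s=\phi_{s*}\langle P\rangle\phi_s^*=\langle\Nm P\rangle=\{(-1)^{s-1}/t\}=\delta .
\]

For (v), let $\Gamma(b,a)$ be the subscheme $1-bt=1+(a-1)y=0$. It is the graph of a morphism on the open set where $b(a-1)$ is invertible. We have $\delta\lambda[a]=\Gamma(a,a)$, and hence $F_s\delta\lambda[a]=\Gamma(a^s,a)$. On the other hand,
\[
\lambda[a^{s-1}]\times_\mu\Gamma(a,a)=\Gamma\bigl(a(x)^{s-1}a(x'),\,a(x')\bigr).
\]
This graph is flat over $X\times X$ and misses $y=0,1$, so its pull-back by $\Delta$ is also $\Gamma(a^s,a)$.

Thus $\{E_m\}$ is a restricted Witt-complex over $R$, and so over $k$, functorially in $X\in\sS$. The structure passes to localizations by Lemma \ref{lem:limit}, since $\W_m$ commutes with filtered colimits. So does functoriality: a morphism from $\varprojlim X_b$ to a scheme of finite type factors through some $X_b$, uniquely up to shrinking $X_b$. This proves (1) and (2).

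The subgroups $\bigoplus_n\TCH^n(R,n;m)$ contain the image of $\lambda$ and are stable under all the operations. The universal property in \S\ref{sec:witt} gives the morphism in (3), and its uniqueness gives naturality.
\end{proof}

\section{Multivariate additive higher Chow groups}\label{sec:multi}

We now allow the second factor of the product to have $r$ variables. As in \cite[Definition 5.6]{KP3}, the map $\mu$ is given by the formula of \S\ref{sec:prod}, with $tt'=(tt_1',\dots,tt_r')$.

\subsection{A counterexample}

\begin{exm}\label{exm:counter}
Let $X=\Spec(k)$ and $\um=(2,2)$. Given $M\ge1$, choose $N>M$ invertible in $k$, and put
\[
\alpha=\dv(1-t^N),\qquad\beta=\dv(1-t_1t_2^{N-1}).
\]
The class of $\alpha$ in $\TCH^1(k,1;M)$ is zero, by Proposition \ref{prop:lambda}. The curve $\beta$ misses the axes, so it is admissible. It is stable under scaling by $N$-th roots of unity, so $\alpha\times_\mu\beta=N\beta$.

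However, $N\beta\ne0$ in $\CH^1(\A^2|D_\um,0)$. Indeed, localize to $K=k(t_2)$. The map $\lambda\colon K=\W_1(K)\to\TCH^1(K,1;1)$ is an isomorphism \cite[Corollary 3.7]{R}, and the image of $N\beta$ corresponds to $Nt_2^{N-1}\ne0$. So $\times_\mu$ does not induce an action of $\TCH(k;M)$ for any $M$, and in particular not for $M=|\um|-1=3$.
\end{exm}

The step that fails is \cite[Lemma 5.8]{KP3}. For $N=4$, the curve $t^4y=1$ has modulus $|\um|=4$, but its product with $\beta$ is supported on $t_1t_2^3y=1$. This violates \eqref{eq:val} where $|t_1|<1$ and $t_2=1$.

The differential also needs a change. That of \cite{KP3} is $\{1/(t_1\cdots t_r)\}$. Since $\mu^*(t_1\cdots t_r)=t^rt_1'\cdots t_r'$, it would put a factor $r$ into the Leibniz rule. This is why we use $\delta=\{1/t_1\}$.

\subsection{The module structure}
Say that a set $Z$ with modulus $\um$ has \emph{growth} $c\ge0$ if
\[
|t^\um|\cdot\|y\|\cdot\max(1,|t_1|,\dots,|t_r|)^c\ge1
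\]
at all its points with $x$ bounded. Its closed subsets, its inverse image under any $Y\to X$, and $\square\times Z$ then have growth $c$. For $r=1$, every $Z$ has growth $0$.

\begin{lem}\label{lem:growth}
Let $Z'\subset X'[r]\times\square^{n'}$ have modulus $\um$.
\begin{enumerate}
\item $Z'$ has growth $c$ for some integer $c$.
\item If $Z\subset X[1]\times\square^n$ has modulus $M\ge|\um|+c$, then $\mu$ is finite on $Z\times Z'$, and the image has modulus $\um$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $X'$ affine and $Z'$ integral. Let $c$ bound the degree in $t$ of the coefficients of monic equations for the $\xi_I$ in \eqref{eq:int}. At a point with $x$ bounded and $I=\{i:|y_i|>1\}$, these coefficients have absolute value at most $\max(1,|t_1|,\dots,|t_r|)^c$. Hence so does $\xi_I$.

(2) Take a point with $x$, $x'$ and $tt'$ bounded. If $|t|\ge1$, then $t'$ is bounded, and $|(tt')^\um|\|y'\|\ge|(t')^\um|\|y'\|\ge1$. If $|t|<1$, then $|t_i'|\le|t|^{-1}$ for all $i$, so $|(t')^\um|\|y'\|\ge|t|^c$ and
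\[
|(tt')^\um|\cdot\|y\|\cdot\|y'\|\ge|t|^{|\um|+c}\|y\|\ge1 .
\]
This gives \eqref{eq:val} in both cases. If $y$ and $y'$ are also bounded, then $|t|\ge1$, and the first case forces $|t_i'|=1$ and $|t|=1$. So $\mu$ is proper on $Z\times Z'$, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $X\in\sS$, and represent a class $\beta\in A_\um(X)$ by a cycle of growth $c$. For $M\ge|\um|+c$, Lemma \ref{lem:growth} and Corollary \ref{cor:pull} give maps
\begin{equation}\label{eq:action}
A_M(X)\to A_\um(X),\qquad\alpha\mapsto\alpha\wedge\beta=\Delta^*(\alpha\times_\mu\beta),
\end{equation}
compatible with $\fR$. Two representatives of $\beta$ give the same map for large $M$, by the lemma applied to a chain bounding their difference. This defines the action of $\widehat{\TCH}(X)$. For $r=1$ all chains have growth $0$, and we may take $M=m_1$.

The proofs of the unit law, associativity and the Leibniz rule in Propositions \ref{prop:ring} and \ref{prop:leib} now apply, with Lemma \ref{lem:growth} in place of Lemma \ref{lem:mu} and with $\mu^*t_1=tt_1'$. For $(\alpha\wedge\alpha')\wedge\beta=\alpha\wedge(\alpha'\wedge\beta)$, one first fixes a large modulus for $\alpha'$. One then takes the modulus of $\alpha$ larger still, according to the growth of $\alpha'\times_\mu\beta$ and of a chain that moves it into good position for $\Delta$. The action makes $A_\um(X)$ a module over $\W(\Gamma(X,\sO_X))$. So $2$ acts invertibly, and $\delta^2=0$ by Proposition \ref{prop:leib}.

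All these bounds on the modulus are independent of $\alpha$, and they remain valid on affine open subsets of $X$. So the maps \eqref{eq:action} and the identities pass to localizations by Lemma \ref{lem:limit}.
\end{proof}

\subsection{\'Etale descent}

\begin{proof}[Proof of Corollary \ref{cor:descent}]
The quotient map $h\colon X\to X/G$ is finite \'etale, and $X/G$ again satisfies the hypotheses of Theorem \ref{thm:main}. A point of $X$ is bounded if its image is, so $h_*$ preserves admissibility by Lemma \ref{lem:val}. On cycles, $h_*h^*=|G|$ and $h^*h_*=\sum_{g\in G}g^*$. The integer $|G|$ is a unit of $\W(k)$, so it acts invertibly on both sides by Theorem \ref{thm:multi}. Thus $|G|^{-1}h_*$ is inverse to $h^*$ on the invariants.
\end{proof}

\end{document}
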